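\documentclass[10pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Perturbed equilibrium states of fermions]{Perturbed equilibrium states of fermions\\ from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The perturbation series for the thermal two-point function of a Dirac field in an external potential is considered. Brunetti, Fredenhagen and Pinamonti showed that it sums to the Fermi factor of the perturbed Hamiltonian $D+\K$ if $\|\K\|<\beta^{-1}$. We give a shorter proof, which consists of one scalar Fourier integral and one geometric series and involves no unbounded exponentials. The same lines yield convergence for $\|\K\|<(m^2+\pi^2/\beta^2)^{1/2}$, where $m$ is the distance of the spectrum of $D$ from zero, and this bound is optimal. As an application, we derive their determinant formula for the relative entropy of quasi-free states without any smallness assumption.
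\end{abstract}

\maketitle

\section{Introduction}

Equilibrium states of infinite quantum systems are singled out by the KMS condition \cite{HHW}. Their response to a bounded perturbation is described by Araki's expansion in imaginary time \cite{Araki-KMS}. In relativistic field theory the interactions are unbounded, and the expansion is at first available only as a formal power series \cite{FL}. For quadratic interactions one may hope to sum it. This was done by Drago \cite{Drago} for a mass perturbation of the scalar field, and by Brunetti, Fredenhagen and Pinamonti \cite{BFP} for the Dirac field in an external electromagnetic potential.

In \cite{BFP} a smooth switching on of the potential changes the one-particle Hamiltonian $D$ by a bounded selfadjoint operator $\K$. The theorem of that paper, \cite[Theorem 5]{BFP}, states that for $\|\K\|<\beta^{-1}$ the series for the two-point function converges in norm to $(1+e^{-\beta(D+\K)})^{-1}$, and hence describes the unique perturbed KMS state. The proof combines Duhamel's formula for $e^{-u(D+\K)}e^{uD}$ with a modified resolvent identity. The resulting integral equation is iterated and the remainder is estimated. Since $D$ is unbounded from above and from below, the intermediate steps contain products of unbounded operators whose domains require attention. A second derivation of the coefficients, by induction on derivatives in the coupling constant, is given in \cite[Proposition 15]{BFP}. We know of no other proof in the literature.

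In this paper we show that these steps can all be omitted. The $n$-th term of the series is a convolution of antiperiodic functions, evaluated at zero. After Fourier transformation it is the $n$-th term of the Neumann series for a resolvent of $D+\K$. No derivative, recursion or remainder term occurs, and the convergence condition obtained in this way is the best possible one.

The tools are classical. The imaginary time formalism is due to Matsubara \cite{Matsubara}, and the Fourier expansion of its propagators goes back to \cite{AGD,MS}. Summing Dyson's equation frequency by frequency is a standard formal procedure in many-body theory, see e.g.\ \cite{FW}. Rigorous resolvent expansions over these frequencies were used for the free energy of the Dirac field by Morellini \cite{Morellini} and by Borrelli and Morellini \cite{BM}. It is also observed in \cite[Proposition 11]{BFP} that convolution with the thermal propagator inverts $\frac{d}{du}+D$. What we add is that this picture gives a complete proof of the theorem, including the equal time value at which the propagator jumps, together with the sharp constant.

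In the next section we recall the series, and in Section \ref{se:sum} we sum it. Section \ref{se:range} discusses the range of convergence. Section \ref{se:entropy} applies the method to Araki's relative entropy. The proof of the theorem does not depend on the last two sections, and it uses no result of \cite{BFP}.

\section{Equilibrium states and the perturbation series}

Let $D$ be a selfadjoint operator on a Hilbert space $\mathcal H$, let $\K$ be bounded and selfadjoint, and fix $0<\beta<\infty$. We put
\[
m\doteq\mathrm{dist}(0,\mathrm{spec}\,D)\ge0\ ,\qquad r\doteq\sqrt{m^2+\pi^2/\beta^2}\ .
\]
In \cite{BFP}, $D$ is the free Dirac Hamiltonian on $L^2(\mathbb R^3,\mathbb C^4)$, so that $m$ is the mass. We need no special property of $D$ or $\K$.

The CAR algebra $\mathfrak A$ over $\mathcal H$ is generated by elements $\psi(f)$, antilinear in $f$, with $\{\psi(f),\psi(g)^*\}=\langle f,g\rangle$ and $\{\psi(f),\psi(g)\}=0$. The perturbed time evolution is $\tau^K_t(\psi(f))=\psi(e^{it(D+\K)}f)$. As in \cite{BFP}, we use the textbook description of equilibrium for a free Fermi gas \cite[Example 5.3.2]{BR}: $\tau^K$ has exactly one $\beta$-KMS state $\omega_{\K}$, namely the gauge invariant quasi-free state with
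\be\label{eq:kms}
\omega_{\K}(\psi(f)\psi(g)^*)=\Big\langle f,\frac1{1+e^{-\beta(D+\K)}}\,g\Big\rangle\ .
\ee

The thermal propagator is defined by functional calculus and antiperiodic extension,
\[
F_{\K}(u)\doteq\frac{e^{-u(D+\K)}}{1+e^{-\beta(D+\K)}}\quad(0\le u<\beta)\ ,\qquad F_{\K}(u+\beta)=-F_{\K}(u)\ ,
\]
and $F\doteq F_0$ denotes the free one. In \cite{BFP} the two-point function of the perturbed state $\omega^{\beta K}$ is given by the loop expansion of Araki's formula,
\be\label{eq:series}
\omega^{\beta K}(\psi(f)\psi(g)^*)=\langle f,T(\beta)g\rangle\ ,\qquad T(\beta)\doteq F(0)+\sum_{n\ge1}T_n\ ,
\ee
with
\be\label{eq:Tn}
T_n\doteq-(-1)^n\int_{(0,\beta)^n}d^nu\;F(u_1)\Big(\prod_{j=1}^{n-1}\K F(u_{j+1}-u_j)\Big)\K F(\beta-u_n)\ .
\ee
Integrals of operator valued functions are taken in the strong sense. The task is to show that \eqref{eq:series} converges and agrees with \eqref{eq:kms}.

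\section{Summation of the series}\label{se:sum}

\subsection{Antiperiodic functions}

Let $\mathcal E$ be the space of bounded, strongly right-continuous functions $X:\mathbb R\to B(\mathcal H)$ with $X(u+\beta)=-X(u)$. From now on $\nu$ runs over the odd multiples of $\pi/\beta$. We set
\[
\widehat X(\nu)\doteq\int_0^\beta du\,e^{-i\nu u}X(u)\ ,\qquad (X*Y)(v)\doteq\int_0^\beta du\,X(u)Y(v-u)\ .
\]
We recall two elementary rules. First, $X*Y\in\mathcal E$ by dominated convergence, and Fubini's theorem with the periodicity of $e^{-i\nu u}Y(u)$ gives
\be\label{eq:conv}
\widehat{X*Y}=\widehat X\,\widehat Y\ .
\ee
Second,
\be\label{eq:inv}
X(u)=\frac1\beta\sum_\nu e^{i\nu u}\widehat X(\nu)\quad\text{for every }u\ ,\qquad\text{provided}\quad\sum_\nu\|\widehat X(\nu)\|<\infty\ .
\ee
Indeed, the matrix elements of the two sides have the same coefficients in the orthogonal basis $(e^{i\nu u})_\nu$ of $L^2(0,\beta)$. Hence they agree almost everywhere, and by right-continuity everywhere.

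\begin{lm}\label{lm:resolvent}
$F_{\K}$ belongs to $\mathcal E$, and $\widehat F_{\K}(\nu)=(D+\K+i\nu)^{-1}$.
\end{lm}
\begin{proof}
For real $x$ the function $u\mapsto e^{-ux}/(1+e^{-\beta x})$ is continuous on $[0,\beta]$ with values in $[0,1]$. Since $e^{-i\nu\beta}=-1$,
\[
\int_0^\beta du\,\frac{e^{-u(x+i\nu)}}{1+e^{-\beta x}}=\frac1{x+i\nu}\ .
\]
Both claims now follow from the spectral theorem for $D+\K$.
\end{proof}

\subsection{The perturbed Fermi factor}

Since $r\ge\pi/\beta$, the following statement contains \cite[Theorem 5]{BFP}, where $\|\K\|<\beta^{-1}$ is assumed.

\begin{thm}\label{thm:main}
If $\|\K\|<r$, then $\sum_{n\ge1}\|T_n\|<\infty$ and
\[
T(\beta)=\frac1{1+e^{-\beta(D+\K)}}\ .
\]
Hence \eqref{eq:series} is the two-point function of the unique $\beta$-KMS state for $\tau^K$.
\end{thm}
\begin{proof}
Put $\Phi_0\doteq F$ and $\Phi_n\doteq\Phi_{n-1}*(-\K F)$. Because $-F(\beta-u_n)=F(0-u_n)$, formula \eqref{eq:Tn} says that $T_n=\Phi_n(0)$. By \eqref{eq:conv} and Lemma \ref{lm:resolvent},
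\[
\widehat\Phi_n(\nu)=R_\nu(-\K R_\nu)^n\ ,\qquad R_\nu\doteq(D+i\nu)^{-1}\ .
\]
We have $\|R_\nu\|\le(m^2+\nu^2)^{-1/2}\le r^{-1}$. Therefore
\be\label{eq:bound}
\|\widehat\Phi_n(\nu)\|\le\frac{\|\K\|}{m^2+\nu^2}\Big(\frac{\|\K\|}{r}\Big)^{n-1}\ ,\qquad n\ge1\ ,
\ee
which is summable over $n$ and $\nu$ jointly. The geometric series gives
\[
\sum_{n\ge0}\widehat\Phi_n(\nu)=R_\nu(1+\K R_\nu)^{-1}=(D+\K+i\nu)^{-1}=\widehat F_{\K}(\nu)\ .
\]
By \eqref{eq:bound} we may apply \eqref{eq:inv} at $u=0$ to each $\Phi_n$ with $n\ge1$, and also to $F_{\K}-F$. We obtain, with absolutely convergent sums,
\[
\sum_{n\ge1}T_n=\frac1\beta\sum_\nu\sum_{n\ge1}\widehat\Phi_n(\nu)=\frac1\beta\sum_\nu\big(\widehat F_{\K}(\nu)-\widehat F(\nu)\big)=F_{\K}(0)-F(0)\ .
\]
Thus $T(\beta)=F_{\K}(0)$, and the last assertion follows from \eqref{eq:kms}.
\end{proof}

Notice that \eqref{eq:inv} is never applied to $F$ itself, which jumps at $u=0$. This jump is the same for $F$ and $F_{\K}$, and it cancels in their difference.

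\section{Range of convergence}\label{se:range}

For $m>0$ we have $\beta^{-1}\sum_\nu(m^2+\nu^2)^{-1}=\tanh(\beta m/2)/(2m)$, so \eqref{eq:bound} implies
\[
\|T_n\|\le\frac12\Big(\frac{\|\K\|}{m}\Big)^n\ .
\]
For perturbations smaller than the mass, the series therefore converges uniformly in the temperature. In contrast, the condition $\|\K\|<\beta^{-1}$ excludes any fixed $\K\neq0$ at low temperatures. We check next that $r$ cannot be improved.

\begin{proposition}
For every $D$ and $\beta$, the perturbation $\K=r\mathbf 1$ gives $\sum_n\|T_n\|=\infty$.
\end{proposition}
\begin{proof}
For $\K=k\mathbf 1$ and $n\ge1$, formula \eqref{eq:inv} applied to $\Phi_n$ gives $T_n=k^nc_n(D)$, with the bounded continuous function
\[
c_n(x)\doteq\frac{(-1)^n}{\beta}\sum_\nu(x+i\nu)^{-n-1}\ .
\]
Choose $x_0\in\mathrm{spec}\,D$ with $|x_0|=m$, so that $\|c_n(D)\|\ge|c_n(x_0)|$. By Theorem \ref{thm:main} for $\mathcal H=\mathbb C$, the numbers $c_n(x_0)$ are the Taylor coefficients of $(1+e^{-\beta z})^{-1}$ at $x_0$. If $\sum_nr^n|c_n(x_0)|$ were finite, this function would be bounded on the disc $|z-x_0|<r$. But its poles $\pm i\pi/\beta$ lie on the boundary of the disc.
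\end{proof}

Two identities remain true for bounded selfadjoint $\K$ of any size. Let $R^{\K}_\nu\doteq(D+\K+i\nu)^{-1}$. The difference $R_\nu^{\K}-R_\nu=-R^{\K}_\nu\K R_\nu$ has norm at most $\|\K\|\nu^{-2}$. Hence \eqref{eq:conv} and \eqref{eq:inv} yield
\be\label{eq:difference}
F_{\K}=F-F_{\K}*(\K F)\ ,\qquad \beta\big(F_{\K}(0)-F(0)\big)=\sum_\nu\big(R^{\K}_\nu-R_\nu\big)\ .
\ee
The first is the integral equation which is iterated in \cite{BFP}. The second will be used below.

\section{Relative entropy of quasi-free states}\label{se:entropy}

Let $\mathscr S(\varphi,\omega)$ be Araki's relative entropy \cite{Araki}. In our convention it reduces to $\Tr\,\rho_\varphi(\log\rho_\varphi-\log\rho_\omega)$ for density matrices. We use the following standard facts.
\begin{itemize}
\item[(a)] $\mathscr S$ is nonnegative, vanishes for equal arguments, and is weak* lower semicontinuous \cite[Chapter 5]{OP}.
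\item[(b)] Let $\omega$ be a $\beta$-KMS state for a dynamics with generator $\delta$, and let $V=V^*\in\mathfrak A$. Araki's perturbed state $\omega^{\lambda V}$ is $\beta$-KMS for $\delta+i\lambda[V,\cdot]$. Its partition function satisfies $Z(0)=1$ and $(\log Z)'(\lambda)=-\beta\omega^{\lambda V}(V)$. For every state $\varphi$ one has $\mathscr S(\varphi,\omega^V)=\mathscr S(\varphi,\omega)+\beta\varphi(V)+\log Z(1)$. See \cite{Araki-KMS}, \cite[Section 5.4.1]{BR} and \cite[Chapter 12]{OP}.
\item[(c)] The regularized determinant $\det_2(1+X)$ is continuous in the Hilbert-Schmidt norm, and it is nonzero exactly when $1+X$ is invertible. In that case the derivative of $\log\det_2(1+X)$ in a Hilbert-Schmidt direction $Y$ is $\Tr\,Y((1+X)^{-1}-1)$. See \cite[Chapter 9]{Simon}.
\end{itemize}

Let $\F$ be the operator of convolution with $F$ on $L^2((0,\beta),\mathcal H)$. By Lemma \ref{lm:resolvent} it is $\bigoplus_\nu R_\nu$ in the Fourier basis. For bounded selfadjoint $M$ on $\mathcal H$, the operator $1+M\F$ has the bounded inverse $\bigoplus_\nu(1-MR^M_\nu)$. If $M\F$ is Hilbert-Schmidt, as it is for Hilbert-Schmidt $M$, then
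\[
\det\nolimits_2(1+M\F)=\prod_\nu\det\nolimits_2(1+MR_\nu)>0\ ,
\]
because the factors for $\nu$ and $-\nu$ are complex conjugate.

For $\beta=1$ the next statement is the determinant formula of \cite[Proposition 11]{BFP}, under the same hypotheses. There it is obtained by summing a power series in $\K$. The proof below needs no expansion.

\begin{proposition}
Let $\K$ be bounded and selfadjoint, with $\K\F$ Hilbert-Schmidt. Then
\[
\mathscr S(\omega_0,\omega_{\K})=\log\det\nolimits_2(1+\K\F)\ .
\]
\end{proposition}
\begin{proof}
For bounded selfadjoint $M$ with $M\F$ Hilbert-Schmidt we write
\[
s(M)\doteq\mathscr S(\omega_0,\omega_M)\in[0,\infty]\ ,\qquad d(M)\doteq\log\det\nolimits_2(1+M\F)\ .
\]
We first show that $s-d$ is invariant under selfadjoint perturbations $L=\sum_il_i|e_i\rangle\langle e_i|$ of finite rank. The element $V=\sum_il_i\psi(e_i)^*\psi(e_i)$ satisfies $[V,\psi(g)^*]=\psi(Lg)^*$. By uniqueness of the KMS state, $(\omega_M)^{\lambda V}=\omega_{M+\lambda L}$. Moreover $\omega_M(V)=\Tr\,L(1-F_M(0))$ by \eqref{eq:kms}. Hence (b) gives
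\[
s(M+L)=s(M)+\beta\int_0^1d\lambda\;\Tr\,L\big(F_{M+\lambda L}(0)-F(0)\big)\ .
\]
By (c) and \eqref{eq:difference},
\[
\frac{d}{d\lambda}\,d(M+\lambda L)=\sum_\nu\Tr\,L\big(R_\nu^{M+\lambda L}-R_\nu\big)=\beta\,\Tr\,L\big(F_{M+\lambda L}(0)-F(0)\big)\ .
\]
So $s$ and $d$ change by the same amount. In particular $s(L)=d(L)$.

Next we choose selfadjoint $\K_j$ of finite rank with $\|(\K-\K_j)\F\|_{HS}\to0$. To see that this is possible, let $E_j$ be the spectral projection of $D$ for $[-j,j]$. Then $E_j\K E_j\F=E_j\K\F E_j$ tends to $\K\F$ in Hilbert-Schmidt norm. The operator $E_j\K E_j=E_j\K R_\nu(D+i\nu)E_j$ is itself Hilbert-Schmidt, and a close enough finite rank approximation of it serves as $\K_j$.

By \eqref{eq:difference} and the Cauchy-Schwarz inequality,
\[
\beta\|F_{\K_j}(0)-F_{\K}(0)\|\le\sum_\nu\big\|R_\nu^{\K_j}(\K-\K_j)R_\nu(1-\K R^{\K}_\nu)\big\|\le C\,\|(\K-\K_j)\F\|_{HS}
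\]
with $C$ independent of $j$. The quasi-free states $\omega_{\K_j}$ thus converge weak* to $\omega_{\K}$, and lower semicontinuity gives
\[
s(\K)\le\liminf_js(\K_j)=\lim_jd(\K_j)=d(\K)\ .
\]
Conversely, by the invariance of $s-d$ and the positivity of $s$,
\[
s(\K)-d(\K)=s(\K-\K_j)-d(\K-\K_j)\ge-d(\K-\K_j)\longrightarrow0\ .\qedhere
\]
\end{proof}

\end{document}
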